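\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator*{\osc}{osc}

\title[Compactness and Surface Energies for Arbitrary Wells]{Compactness and Surface Energies for a Discrete Multi-Well Problem with $SO(n)$ Symmetry:\\ Arbitrary Wells in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kitavtsev, Lauteri, Luckhaus and R\"uland proved that discrete deformations whose multi-well energy is of surface order converge to piecewise rigid maps. We remove the growth condition from this theorem and determine the energy of the limit, for every finite set of wells and in every dimension. For bounded interactions, the energies $\Gamma$-converge to the sum of a twin energy and a crack energy, both given by cell formulas. For coercive interactions we obtain a twin energy which is a lower bound, and which is attained if $o(m^{n-1})$ of the cells are discarded, where $1/m$ is the grid size. The main step is a stopping time argument which shows that a small relative rotation of two grains cannot lower the energy of their twin boundary.
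\end{abstract}

\maketitle

\section{Introduction}

This note strengthens the compactness and structure theorem of Kitavtsev, Lauteri, Luckhaus and R\"uland \cite[Theorem 1]{KLLR19}. That theorem concerns piecewise affine maps on a grid of size $1/m$ and an energy $\int h(\nabla y)\,dx$ with $h\ge c\dist^2(\cdot,K)$, where $K$ is a finite union of pairwise rank-one connected wells $SO(n)U_j$. It assumes that the facets of the grid are uniformly transversal to the twin planes. It asserts that, if the energy is $O(1/m)$, a subsequence of the gradients converges strongly to a field which is constant on the pieces of a Caccioppoli partition. Related results appear in \cite{KLR17,ALP17}.

The theorem does not say how much energy the limit carries. For frame-indifferent energies with compatible wells, the answers in the literature concern two wells. Conti and Schweizer \cite{CS06} treated the planar continuum problem, Kitavtsev, Luckhaus and R\"uland \cite{KLR17} a planar lattice model, and Davoli and Friedrich \cite{DF20} higher dimensions under an additional anisotropic penalization; see \cite{DDFS26} for a recent overview. Surface energies on piecewise rigid maps also occur in fracture \cite{BG16,CFZ21,DoF23}, but the general theory of Friedrich and Solombrino \cite{FS20} excludes rank-one connections.

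We prove three results. None of them restricts the dimension, the number of wells or their relative position.
\begin{itemize}
\item Compactness and the structure of the limit hold without any growth of $h$, and under a weaker condition on the grid (Theorem \ref{thm:comp}). This contains \cite[Theorem 1]{KLLR19} and follows by combining known tools.
\item For periodic, bounded, finite range interactions we identify the full $\Gamma$-limit (Theorem \ref{thm:gamma}). This is the main result. Arbitrary junctions of twins and infinitely many grains are allowed.
\item For periodic coercive interactions, such as those in \cite{KLLR19}, we find the optimal lower bound among those which are insensitive to the deletion of $o(m^{n-1})$ cells (Theorem \ref{thm:coercive}).
\end{itemize}
We do not decide whether the deletion can be avoided in the last result. We also do not treat the non-affine periodic ground states of \cite[Section 5]{KLLR19}.

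The difficulty comes from frame indifference. Blowing up at a twin boundary gives configurations on cubes of side $r$ (in lattice units) whose two grains have the correct relative rotation up to an error $o(1)$. To use them in a recovery sequence one needs, for quadratic energies, an error $o(r^{-1/2})$. A similar passage from converging to fixed boundary data is central in the work on rigid polycrystals \cite{FKS21,KZ26}. Here the stronger bound need not hold, since the twin boundary may split into other interfaces at any intermediate scale.

We therefore argue by contradiction. If the lower and the upper cell formula differ, we select a twin for which the discrepancy, penalized by area, is almost extremal. For this twin any visible splitting raises the energy. A stopping time argument then follows the interface down to a bounded scale, where the rotations match well enough.

\subsection{Outline of the article}
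Section \ref{sec:setup} contains the set-up and the results. Compactness is proved in Section \ref{sec:spin}. Section \ref{sec:rigid} provides a rigidity estimate for deformations with few defects. The upper and lower bounds of Theorem \ref{thm:gamma} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:gen} deals with unbounded energies.

\section{The Set-Up and the Main Results}
\label{sec:setup}

\subsection{Set-up}

\subsubsection{Wells}
Let $n\ge2$. Let $U_1,\dots,U_k$ be invertible $n\times n$ matrices such that the wells $SO(n)U_j$ are distinct, and let $K$ be the union of the wells. A \emph{state} is an affine map $a:\R^n\to\R^n$ with $\nabla a\in K$. A \emph{twin} is a triple $\tau=(A,B,\nu)$ with $A,B\in K$, $\nu\in S^{n-1}$ and $A-B=b\otimes\nu$ for some $b\ne0$. The two matrices of a twin lie in different wells.

\subsubsection{Triangulation}
We use lattice units and fix $R_0\ge1$. Let $\mathcal T$ be a face-to-face triangulation of $\R^n$ by closed simplices of inradius at least $1/R_0$. To each $T\in\mathcal T$, with barycentre $x_T$, we attach a set of vertices $\Lambda_T\subset B_{R_0}(x_T)$ which includes the vertices of $T$.

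\subsubsection{Deformation and energy}
A \emph{deformation} is a continuous map $u:\R^n\to\R^n$ which is affine on each simplex. Each $T$ has an energy $h_T(u)\in[0,\infty]$ which depends only on $u|_{\Lambda_T}$. We write
\[
E(u,D)=\sum_{x_T\in D}h_T(u),
\]
so that $E(u,\cdot)$ is a measure. For a set $D$ and a map $a$ put $D^{(m)}=\{mx:x\in D\}$ and $a^{(m)}(x)=m\,a(x/m)$. Given a bounded Lipschitz domain $\Omega$ and deformations $u_m$, we set
\[
y_m(x)=m^{-1}u_m(mx),\qquad \F_m(u_m)=m^{1-n}E(u_m,\Omega^{(m)}).
\]
For compactness we assume:
\begin{itemize}
\item[(A1)] For each $s>0$ there is $c_s>0$ such that $\dist(\nabla u|_T,K)\ge s$ implies $h_T(u)\ge c_s$.
\item[(A2)] There is $c_0>0$ with the following property. If $T,T'$ share a facet, and $\nabla u|_T$, $\nabla u|_{T'}$ are within distance $c_0$ of different wells, then $E(u,B_{R_0}(x_T))\ge c_0$.
\end{itemize}
Since (A2) persists when $c_0$ is decreased, we take $c_0$ small in terms of $n,K,R_0$. To identify the limiting energy we also use:
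\begin{itemize}
\item[(B1)] The triangulation and the interactions are $\Z^n$-periodic, and $h_T(Ru+b)=h_T(u)$ for $R\in SO(n)$, $b\in\R^n$.
\item[(B2)] For some $p\in(1,\infty)$, all $T$, all $u$ and all states $a$,
\[
c\min\{\dist^p(\nabla u|_T,K),1\}\le\min\{h_T(u),1\}\le C\max_{\Lambda_T}|u-a|^p .
\]
\item[(B3)] The $h_T$ are bounded, and distant atoms decouple in the following sense. Suppose that $\Lambda_T$ is divided into groups, and that $\tilde u$ arises from $u$ by applying an orientation preserving rigid motion to each group. If, under both $u$ and $\tilde u$, the images of different groups are at distance at least $s$, then $|h_T(u)-h_T(\tilde u)|\le\beta(s)$. Here $\beta(s)\downarrow0$ as $s\to\infty$.
\end{itemize}
Constants $c,C>0$ may depend on the data in these assumptions. We write $1^*=n/(n-1)$.

\subsubsection{Remarks on the assumptions}
\begin{itemize}
\item The model of \cite[Section 2]{KLLR19} is $h_T(u)=|T|\,h(\nabla u|_T)$, and its energy bound reads $\F_m(u_m)\le C$. Its transversality condition makes (A2) vacuous, by \cite[Lemma 3.1]{KLLR19}.
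\item Under (A1) and (B1), condition (A2) holds for some $R_0,c_0$ as soon as every deformation with $\nabla u\in K$ on all of $\R^n$ is affine. Indeed, suitable translates of counterexamples with $R_0=l$, $c_0=1/l$ would subconverge to such a deformation with two phases. Thus facets may be parallel to twin planes.
\item Condition (B3) holds in the model of \cite{KLLR19} if $h$ is frame indifferent, bounded and has a limit at infinity. It also holds for finite sums of bounded pair potentials with a limit at infinity. Since $\det U_j<0$ is permitted, $O(n)$-invariant energies are included.
\end{itemize}

\subsubsection{Limiting deformations and cell formulas}
Let $PR(\Omega)$ be the set of maps $v=\sum_ia_i\chi_{P_i}$, where $\{P_i\}$ is a Caccioppoli partition of $\Omega$ and the $a_i$ are distinct states. Put $J=\Omega\cap\bigcup_i\partial^*P_i$. At $\Ha$-a.e.\ $x\in J$ exactly two pieces meet \cite[Theorem 4.17]{AFP00}. We denote their states by $a_\pm$, and by $\nu$ the normal pointing into the piece of $a_+$. Let
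\[
J^{tw}=\{x\in J:a_+(x)=a_-(x)\},\qquad J^{cr}=J\setminus J^{tw}.
\]
The zero set of $a_i-a_j$ is either $\Ha$-null or a hyperplane. Hence $(\nabla a_+,\nabla a_-,\nu)$ is a twin a.e.\ on $J^{tw}$.

For a cube $Q$ we write $x_Q$ for its centre, $\ell(Q)$ for its side, and $sQ$ for the concentric cube of side $s\ell(Q)$. A \emph{$\nu$-cube} is an open cube with two faces normal to $\nu$. For such a cube, let $[a_+,a_-]_Q$ equal $a_+$ where $(x-x_Q)\cdot\nu>0$ and $a_-$ elsewhere. Define
\[
e(a_+,a_-;Q)=\inf E(u,Q),
\]
where the infimum is over all $u$ which equal $[a_+,a_-]_Q$ at the vertices $x$ with $\dist(x,\R^n\setminus Q)\le2R_0$. With $Q$ ranging over all $\nu$-cubes of side $r$, set
\begin{align*}
\sigma(A,B,\nu)&=\liminf_{r\to\infty}r^{1-n}\inf_Q\ \inf\{e(a_+,a_-;Q):\nabla a_+=A,\ \nabla a_-=B\},\\
\gamma(A,B,\nu)&=\liminf_{r\to\infty}r^{1-n}\inf_Q\ \liminf_{|b|\to\infty}e(U_ix+b,U_jx;Q).
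\end{align*}
The first formula is used for twins, the second for arbitrary $A\in SO(n)U_i$, $B\in SO(n)U_j$. For $v\in PR(\Omega)$ define the measure
\[
\F(v,D)=\int_{J^{tw}\cap D}\sigma(\nabla a_+,\nabla a_-,\nu)\,d\Ha+\int_{J^{cr}\cap D}\gamma(\nabla a_+,\nabla a_-,\nu)\,d\Ha .
\]
For all other measurable $v$ put $\F(v,\Omega)=\infty$.

\subsection{The main results}
Without growth conditions, pieces of the body can drift apart. We say that $y_m\to v=\sum_ia_i\chi_{P_i}\in PR(\Omega)$ \emph{modulo translations} if there are vectors $c_{i,m}$ such that
\begin{itemize}
\item $y_m-c_{i,m}\to a_i$ in measure on $P_i$ for each $i$;
\item for each pair $i,j$, either $c_{i,m}=c_{j,m}$ for all $m$, or $|c_{i,m}-c_{j,m}|\to\infty$.
\end{itemize}

\begin{thm}\label{thm:comp}
Assume (A1) and (A2). The triangulation and the $h_T$ may depend on $m$, with uniform constants, and need only be given on the closure of $\Omega^{(m)}$. If $\sup_m\F_m(u_m)<\infty$, then along a subsequence $y_m\to v\in PR(\Omega)$ modulo translations, and $\nabla y_m\to\nabla v$ in measure.

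If in addition $h_T(u)\ge c\dist^p(\nabla u|_T,K)$ for some $p\in(1,\infty)$, then $v\in W^{1,\infty}$, $\nabla v\in BV(\Omega,K)$ and $\nabla y_m\to\nabla v$ in $L^p_{loc}(\Omega)$. The convergence holds in $L^p(\Omega)$ if the closure of $\Omega^{(m)}$ is a union of simplices.
\end{thm}

\begin{thm}\label{thm:gamma}
Assume (A2) and (B1)--(B3). Then $\F_m$ $\Gamma$-converges to $\F(\cdot,\Omega)$ with respect to convergence in measure:
\begin{itemize}
\item[(i)] if $y_m\to v$ in measure on $\Omega$, then $\liminf_m\F_m(u_m)\ge\F(v,\Omega)$;
\item[(ii)] for each $v\in PR(\Omega)$ there are $u_m$ with $y_m\to v$ in measure and $\F_m(u_m)\to\F(v,\Omega)$.
\end{itemize}
Moreover $c\le\sigma,\gamma\le C$, and $\sigma(A,B,\nu)=\lim_mm^{1-n}e(Ax,Bx;Q^{(m)})$ for every unit $\nu$-cube $Q$ centred at the origin.
\end{thm}

Now replace (B3) by coercivity:
\begin{equation}\label{eq:coercive}
h_T(u)\to\infty\quad\text{as}\quad\diam u(\Lambda_T)\to\infty .
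\end{equation}
Let $\sigma^M$ be the twin energy of the interactions $\min\{h_T,M\}$, and let $\sigma^\infty=\sup_M\sigma^M$. It is finite if $h_T$ is bounded on bounded sets. Define
\[
\F^\infty(v)=\int_{J}\sigma^\infty(\nabla a_+,\nabla a_-,\nu)\,d\Ha\quad\text{for }v\in PR(\Omega)\cap W^{1,\infty}(\Omega,\R^n),
\]
and $\F^\infty(v)=\infty$ otherwise. The maps in $PR(\Omega)\cap W^{1,\infty}$ are those of the form found in \cite[Theorem 1]{KLLR19}.

\begin{thm}\label{thm:coercive}
Assume (A2), (B1), (B2) and \eqref{eq:coercive}. If $y_m\to v$ in measure, and $\Sigma_m\subset\mathcal T$ are (possibly empty) sets with $\#\Sigma_m=o(m^{n-1})$, then
\[
\liminf_{m\to\infty}\ m^{1-n}\sum_{x_T\in\Omega^{(m)},\ T\notin\Sigma_m}h_T(u_m)\ \ge\ \F^\infty(v).
\]
Whenever $\F^\infty(v)<\infty$, there are such $u_m$ and $\Sigma_m$ for which the expression on the left converges to $\F^\infty(v)$.
\end{thm}

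This applies to the energies of \cite[Theorem 1]{KLLR19} on periodic grids, whenever $h$ is frame indifferent and $h\le C\dist^2(\cdot,K)$ near $K$.

\section{The Spin Argument and the Proof of Theorem \ref{thm:comp}}
\label{sec:spin}

We start from the spin argument of \cite{KLR17,ALP17,KLLR19}. Say that $T$ is \emph{in phase $j$} if $\dist(\nabla u|_T,SO(n)U_j)\le c_0$. Call $T$ \emph{defective} if it is in no phase, or if it shares a facet with a simplex in another phase. By (A1) and (A2),
\begin{equation}\label{eq:count}
\#\{T\text{ defective}:T\cap D\ne\emptyset\}\le C\,E\big(u,\{\dist(\cdot,D)<3R_0\}\big).
\end{equation}
Let $G_j$ be the union of the non-defective simplices in phase $j$. Its boundary consists of facets of defective simplices.

We use two known results.
\begin{itemize}
\item If $A_m$ are matrix fields on a ball with $\dist(A_m,SO(n))\to0$ in $L^2$ and with $\Curl A_m$ bounded as measures, then a subsequence converges strongly in $L^2$. This is due to Lauteri and Luckhaus \cite{LL17}; see \cite[Proposition 4.1]{KLLR19}.
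\item If $w\in SBV$ has a jump set of finite measure and $\nabla w\in SO(n)$ a.e., then $w$ is a rigid motion on each piece of a Caccioppoli partition \cite[Theorem 1.1]{CGP07}.
\end{itemize}
The idea of subtracting piecewise constant translations is taken from \cite{Fr19}.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We pass to subsequences without comment.

\emph{Step 1: Gradients.} Let $G_{j,m}\subset\Omega$ be the rescaled union of those simplices of $G_j$ which lie in $\Omega^{(m)}$ at distance at least $6R_0$ from its boundary. Put $G^m=\bigcup_jG_{j,m}$. By \eqref{eq:count}, these sets have bounded perimeter and $|\Omega\setminus G^m|\le C/m$. Hence the $G_{j,m}$ converge to sets $\Omega_j$ of finite perimeter which partition $\Omega$.

The field which equals $\nabla y_m$ on $G_{j,m}$ and $U_j$ elsewhere is bounded, and its curl is bounded as a measure. By (A1), its distance from $SO(n)U_j$ tends to zero in measure, hence in $L^2$. The first quoted result, used in the variable $U_jx$, gives $\nabla y_m\to F$ in measure, with $F\in SO(n)U_j$ on $\Omega_j$.

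\emph{Step 2: Translations.} Since $\nabla y_m$ is bounded on $G^m$, the coarea formula provides $z_m\in[0,1)^n$ such that the level sets of $\lfloor y_m-z_m\rfloor\in\Z^n$ in $G^m$ have bounded total perimeter. Ordered by volume, they converge to a Caccioppoli partition \cite[Theorem 4.19]{AFP00}.

The maps $w_m=(y_m-\lfloor y_m-z_m\rfloor)\chi_{G^m}$ are bounded, have bounded approximate gradients, and have jump sets of bounded measure. By $SBV$ compactness \cite[Theorems 4.7 and 4.8]{AFP00}, they converge in $L^1$ to some $w\in SBV$ with $\nabla w=F$ and a jump set of finite measure. The second quoted result applies, in the variable $U_jx$, to the map which equals $w$ on $\Omega_j$ and $U_jx$ elsewhere. Thus $w\in PR(\Omega)$.

On each piece $P_i$ of the common refinement of the two partitions, $y_m-c_{i,m}$ therefore converges in measure to a state $a_i$, for suitable $c_{i,m}$. We may assume that each difference $c_{i,m}-c_{j,m}$ either converges or tends to infinity. This divides the indices into classes. Within a class we use a single sequence of translations, adjust the $a_i$ accordingly, and merge pieces with equal states. After adding a suitable constant on each class, all states are distinct. This defines $v$.

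\emph{Step 3: The coercive case.} Now the integral of $\dist^p(\nabla y_m,K)$ over the simplices counted in $\F_m$ is at most $C/m$. Together with convergence in measure this gives the $L^p$ statements. By Poincar\'e's inequality, $y_m$ minus a constant converges in $W^{1,p}_{loc}$. So there is only one class, and $v\in W^{1,\infty}$. Finally, $\nabla v$ is bounded and constant on the pieces of a Caccioppoli partition, so it lies in $BV$.
\end{proof}

If $y_m$ itself converges in measure, then all $c_{i,m}$ converge, and the limit of $y_m$ belongs to $PR(\Omega)$.

\section{Rigidity in the Presence of Few Defects}
\label{sec:rigid}

In Sections \ref{sec:rigid}--\ref{sec:lower} we assume the hypotheses of Theorem \ref{thm:gamma}. They imply (A1), and $h_T(u)\le C(\osc_{\Lambda_T}(u-a))^p$ for every state $a$. We often use the following fact about an affine map $a$ on a ball $B$ of radius $r$:
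\begin{equation}\label{eq:affine}
|\{x\in B:|a(x)|\le s\}|\ge\rho r^n\quad\Longrightarrow\quad\sup_B|a|+r|\nabla a|\le C_\rho s .
\end{equation}

\subsection{A covering lemma}

\begin{lem}\label{lem:cover}
Let $d\ge1$ and $L\ge2$. Consider nested dyadic grids in $\R^d$ with sides $\ell_1,2\ell_1,4\ell_1,\dots,\ell_0$, and let some of their cubes be marked. Then there is a partition $\W$ of $\R^d$ into cubes of these grids such that:
\begin{itemize}
\item[(a)] no strict ancestor of a cube of $\W$ is marked;
\item[(b)] if $I,I'\in\W$ and $LI\cap LI'\ne\emptyset$, then $\ell(I)\le2\ell(I')$; in particular the cubes $LI$ have bounded overlap;
\item[(c)] each $I\in\W$ with $\ell(I)>\ell_1$ lies in $10LI'$ for a marked $I'\in\W$ with $\ell(I')\ge\ell(I)$.
\end{itemize}
\end{lem}

\begin{proof}
We measure the distance of two cubes between their centres, in the maximum norm. All cubes of side $\ell_0$ are \emph{present}. A present cube $I$ with $\ell(I)>\ell_1$ is divided if all cubes of the same side within distance $2L\ell(I)$ are present and unmarked. Its children are then present. Let $\W$ consist of the present, undivided cubes. Property (a) is clear.

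If (b) fails, the ancestor of $I'$ of side $\ell(I)/2$ was divided. Its distance from a child of $I$ is at most $(\frac58L+\frac12)\ell(I)\le L\ell(I)$. So that child is present, which is a contradiction.

In (c), some cube of side $\ell(I)$ within distance $2L\ell(I)$ of $I$ is either present and marked, or absent. In the first case it belongs to $\W$. In the second case it lies in a cube of $\W$ of at least twice the side, and we repeat the argument with that cube. The procedure ends at a marked $I'\in\W$, at distance at most $(4L+1)\ell(I')$ from $I$.
\end{proof}

\subsection{The rigidity estimate}
The next two statements are nonlinear, discrete counterparts of the Korn inequalities for functions with a small jump set in \cite{CCF16,CCI19,CCS22}, and the Whitney construction follows the idea of the last two papers. Comparing segments in the reference and in the deformed configuration is an idea from \cite{CS06,CC10,JL13}. Put $\ell_1=10R_0$.

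\begin{lem}\label{lem:local}
There are $L\ge4$ and $\eta,C>0$ with the following property. Let $Q$ be a cube of side $\ell\ge\ell_1$ with $E(u,LQ)\le\eta\ell^{n-1}$, and put $\alpha_Q=(\ell^{-n}E(u,LQ))^{1/p}$. Then there is a state $a_Q$ such that $|u-a_Q|\le C\ell\alpha_Q$ on $3Q$, outside a set of measure $10^{-n}\ell^n$. If $\ell=\ell_1$, the estimate holds on all of $3Q$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha_Q\le\eta^{1/p}$. A rotation is determined by its restriction to a hyperplane. So two matrices which agree on a hyperplane, and are within distance $s$ of the same well, differ by at most $Cs$. If $\ell=\ell_1$ and $\eta$ is small, no defective simplex meets $3Q$. The last assertion then follows from (B2), by applying this observation along chains of simplices.

\emph{Step 1: Normalization.} By \eqref{eq:count} and the relative isoperimetric inequality, some $G_j$ fills $(L-1)Q$ up to measure $C\eta\ell^n$. We change variables by $x\mapsto U_j(x-x_Q)$, and rescale domain and target by a fixed multiple of $\ell$. For a suitable $L$ we obtain a map $y$ on $B_6$, where $B_1$ contains the image of $3Q$ and $B_6$ lies in the image of $(L-1)Q$.

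Let $G\subset B_6$ be the interior of the image of $G_j$, and let $f=\dist(\nabla y,SO(n))\chi_G$. Let $N$ be the $1/\ell$-neighbourhood of $\partial G\cap B_5$. Then
\[
|B_6\setminus G|\le C\eta,\qquad \Ha(\partial G)\le C,\qquad|N|\le C\eta/\ell,\qquad\int f\le C\alpha .
\]
By the observation above, near each point of $G$ the gradient of $y$ is within $Cc_0$ of a single rotation. Hence $y|_G$ is a local homeomorphism, its local inverses are $2$-Lipschitz, and $\frac12\le\det\nabla y\le2$ on $G$.

\emph{Step 2: Most distances are preserved.} For $x\in G\cap B_1$ and $z\in B_2$, lift the segment $y(x)+tz$, $0\le t\le1$, to a path $\Phi(x,tz)$ in $G$ starting at $x$, for as long as possible. The path has speed at most $4$, so it stays in $B_5$. The map $\Phi$ has an open domain, and locally it is the composition of $y(x)+z$ with a local inverse of $y$. By uniqueness of lifts, $\Phi(\cdot,z)$ is injective, and its Jacobian is at least $1/4$. Hence
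\begin{equation}\label{eq:flow}
\int q(\Phi(x,z))\,dx\le4\int q\qquad\text{for all }q\ge0,
\end{equation}
where the left integral is over the domain of $\Phi(\cdot,z)$.

A lift which starts outside $N$ and cannot be completed runs into $\partial G$, so it spends a time at least $1/(4\ell)$ in $N$. By \eqref{eq:flow} with $q=\chi_N$, the map $\Phi$ is thus defined on $B_1\times B_2$ up to measure $C\eta$. Moreover,
\[
|\Phi(x,z)-x|\le|z|+C\int_0^1f(\Phi(x,tz))\,dt .
\]
Let $H$ be a large constant, and let $\eta$ be small in terms of $H$. By \eqref{eq:flow} and Chebyshev's inequality, $|\Phi(x,z)-x|\le|z|+H\alpha$ on a set $S$ which fills $B_1\times B_2$ up to measure $C/H$.

The map $(x,z)\mapsto(x,\Phi(x,z))$ is injective, because $z=y(\Phi(x,z))-y(x)$. Its Jacobian is at least $1-Cf(\Phi)$. So the image of $S$ has measure at least $|B_1||B_2|-C/H-C\alpha$. This image lies in
\[
\{(x,\bar x):x\in B_1,\ |\bar x-x|\le2+H\alpha\},
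\]
a set which contains $B_1\times B_1$ and has measure at most $|B_1||B_2|+CH\alpha$. Consequently $|\bar x-x|\le|y(\bar x)-y(x)|+H\alpha$ on $B_1\times B_1$, up to measure $C/H$.

The opposite inequality follows by using the straight paths $x+tz$ in place of the lifts, since $y$ stretches them by a factor at most $1+f$ inside $G$. Thus
\begin{equation}\label{eq:pairs}
\big||y(\bar x)-y(x)|-|\bar x-x|\big|\le H\alpha
\end{equation}
for all pairs in $B_1\times B_1$ outside a set of measure $C/H$.

\emph{Step 3: The state.} By Fubini's theorem, for large $H$ we can choose $x_0,\dots,x_n$ close to $0,e_1/2,\dots,e_n/2$ with the following property. Inequality \eqref{eq:pairs} holds for all pairs $(x_i,x_l)$, and for all pairs $(x_i,x)$ with $x\in B_1$ outside a set $N'$ of measure $CH^{-1/2}$. For these $x$, and for $x=x_l$, polarization gives
\[
(y(x_i)-y(x_0))\cdot(y(x)-y(x_0))=(x_i-x_0)\cdot(x-x_0)+O(H\alpha).
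\]
Hence there is an affine $a$ with $\nabla a\in O(n)$ and $|y-a|\le s:=CH\alpha$ on $B_1\setminus N'$.

It remains to check the orientation. Let $\pi$ be the projection onto the closed ball of radius $s$. The divergence theorem, applied to $\pi\circ(y-a)$ on $G\cap B_1$, yields
\[
\Big|\int_{G\cap B_1}(\nabla y-\nabla a)\Big|\le C(s+|N'|).
\]
If $\det\nabla a=-1$, then $R:\nabla a\le n-2$ for all $R\in SO(n)$, and so $(\nabla a-\nabla y):\nabla a\ge1$ on $G$. This is impossible for large $H$ and small $\eta$. Undoing the normalization completes the proof.
\end{proof}

\begin{prop}\label{prop:rigid}
For each $\rho\in(0,1)$ there are $\delta_\rho,r_\rho,C_\rho>0$ with the following property. Let $r\ge r_\rho$, let $D$ be a rectangular box with sides in $[\rho r,r/\rho]$, and let $D^*$ be its $\rho r$-neighbourhood. Assume $E^*:=E(u,D^*)\le\delta_\rho r^{n-1}$. Then there are a state $a$ and a finite union $\omega$ of cubes with sides $s_i\ge1$ such that $\sum_is_i^{n-1}\le C_\rho E^*$ and
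\begin{equation}\label{eq:rigid}
\sum_{x_T\in D,\ \Lambda_T\cap\omega=\emptyset}\Big[\big(\osc_{\Lambda_T}(u-a)\big)^p+r^{-p}\max_{\Lambda_T}|u-a|^p\Big]\le C_\rho E^* .
\end{equation}
Moreover,
\begin{equation}\label{eq:most}
|u-a|^p\le C_\rho r^{p-n}E^*\quad\text{on $D$, outside a set of measure }\rho r^n .
\end{equation}
\end{prop}

\begin{proof}
Let $D'$ be the box $D$ enlarged by $2\ell_1$ on each side. We apply Lemma \ref{lem:cover} to grids parallel to $D$, with $L$ from Lemma \ref{lem:local} and with $\ell_0$ comparable to a small multiple of $\rho r$. We mark $Q$ if
\[
E(u,LQ\cap D^*)>2^{-n}\eta\,\ell(Q)^{n-1}.
\]
For small $\delta_\rho$ no cube of side $\ell_0$ is marked. Let $\omega$ be the union of the cubes $10LQ$ over the marked $Q\in\W$. The bound on $\sum s_i^{n-1}$ follows from (b).

If $Q\in\W$ and $2Q$ meets $D'$, then $LQ\subset D^*$. By (a), Lemma \ref{lem:local} applies to $Q$. For two such cubes with $2Q\cap2Q'\ne\emptyset$, the set $3Q\cap3Q'$ contains a cube of side $\min\{\ell(Q),\ell(Q')\}$. So \eqref{eq:affine} gives
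\[
|\nabla a_Q-\nabla a_{Q'}|+\ell(Q)^{-1}\sup_{3Q}|a_Q-a_{Q'}|\le C(\alpha_Q+\alpha_{Q'}).
\]
After decreasing $\eta$, all $\nabla a_Q$ therefore lie in one well $SO(n)U_j$.

Take a partition of unity with $\varphi_Q$ supported in $2Q$ and $|\nabla\varphi_Q|\le C/\ell(Q)$, and put $\bar u=\sum\varphi_Qa_Q$ on $D'$. On $Q\cap D'$ we have
\begin{equation}\label{eq:whitney}
|\nabla\bar u-\nabla a_Q|+\ell(Q)^{-1}|\bar u-a_Q|\le C\sum_{2Q'\cap Q\cap D'\ne\emptyset}\alpha_{Q'} .
\end{equation}
By bounded overlap, $\int_{D'}\dist^p(\nabla\bar u,SO(n)U_j)\le CE^*$. We now use the geometric rigidity estimate
\[
\min_{R\in SO(n)}\|\nabla w-R\|_{L^p}\le C\|\dist(\nabla w,SO(n))\|_{L^p}
\]
(\cite{FJM02}, and \cite[Section 2.4]{CS06} for $1<p<\infty$). Together with Poincar\'e's inequality it yields a state $a$ with
\[
\int_{D'}|\nabla\bar u-\nabla a|^p+r^{-p}|\bar u-a|^p\le C_\rho E^* .
\]

Let $T$ occur in \eqref{eq:rigid}. By (c), a vertex of $T$ lies in some $Q\in\W$ of side $\ell_1$. Then $Q\subset D'$ and $\Lambda_T\subset3Q$, and $|u-a_Q|\le C\alpha_Q$ on $3Q$. So the term of $T$ in \eqref{eq:rigid} is at most
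\[
C\alpha_Q^p+C\int_Q|\nabla a_Q-\nabla a|^p+r^{-p}|a_Q-a|^p .
\]
Summing and using \eqref{eq:whitney} proves \eqref{eq:rigid}. The simplices with $\Lambda_T\cap\omega\ne\emptyset$ have total volume at most $C\sum s_i^n\le C(E^*)^{1^*}$. Hence \eqref{eq:most} follows from Chebyshev's inequality.
\end{proof}

\subsection{Imposing boundary values}
Let $Q$ be a $\nu$-cube of side $r$. Write $x_n=(x-x_Q)\cdot\nu$ and $Q_\pm=Q\cap\{\pm x_n>0\}$. We call $u$ \emph{$\delta$-flat in $Q$ with states $a_\pm$} if
\[
E(u,Q\cap\{|x_n|>\delta r\})\le\delta r^{n-1}
\]
and $|u-a_\pm|^p\le\delta r^{p-1}$ on at least half of $Q_\pm$.

\begin{lem}\label{lem:cut}
For each $\varepsilon>0$ there are $\delta,r_\varepsilon>0$ with the following property. If $r\ge r_\varepsilon$ and $u$ is $\delta$-flat in $Q$ with states $a_\pm$, then
\[
e(a_+,a_-;Q)\le E(u,Q)+\varepsilon r^{n-1}.
\]
\end{lem}

\begin{proof}
Fix a small $\rho$, and then a much smaller $\delta$. Apply Proposition \ref{prop:rigid} to the boxes $D_\pm=(1-4\rho)Q\cap\{\pm x_n>2\rho r\}$, obtaining sets $\omega_\pm$. By \eqref{eq:most} and \eqref{eq:affine}, estimate \eqref{eq:rigid} remains true with the given states $a_\pm$ and with right-hand side $C_\rho\delta r^{n-1}$.

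On $\{|x_n|>3\rho r\}$, let $\zeta$ be a cut-off function which equals $1$ on $(1-8\rho)Q$, vanishes outside $(1-6\rho)Q$, and satisfies $|\nabla\zeta|\le C/(\rho r)$. On $\{|x_n|\le3\rho r\}$, let $\zeta$ be the indicator function of $(1-8\rho)Q$. Put $w=a_\pm$ at the vertices in $\omega_\pm\cap D_\pm$, and
\[
w=\zeta u+(1-\zeta)[a_+,a_-]_Q
\]
at all other vertices. Then $w$ is admissible for $e(a_+,a_-;Q)$.

At most $C_\rho\delta r^{n-1}$ sets $\Lambda_T$ meet both $\omega_\pm\cap D_\pm$ and its complement. At most $C\rho r^{n-1}$ barycentres in $Q$ are within distance $R_0$ of the jump set of $\zeta$ or of $\{x_n=0\}\setminus(1-8\rho)Q$. For all these $T$ we use the boundedness of $h_T$.

For each remaining $T$, one of three cases occurs. Either $w=u$ on $\Lambda_T$, or $w$ is a state on $\Lambda_T$, or $T$ occurs in \eqref{eq:rigid} and $w-a_\pm=\zeta(u-a_\pm)$ on $\Lambda_T$ with the smooth $\zeta$. In the last case $h_T(w)$ is at most $C_\rho$ times the corresponding term of \eqref{eq:rigid}. Altogether $E(w,Q)\le E(u,Q)+(C\rho+C_\rho\delta)r^{n-1}$.
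\end{proof}

\section{The Cell Formulas and the Upper Bound}
\label{sec:upper}

\subsection{Properties of the cell formulas}
Let $Q$ be a $\nu$-cube of large side $r$. Testing with $[a_+,a_-]_Q$ gives $e(a_+,a_-;Q)\le Cr^{n-1}$. Suppose that the $\nabla a_\pm$ lie in different wells, or that $|a_+(x_Q)-a_-(x_Q)|/r$ is large. Then, for any admissible $u$, almost every segment crossing $Q$ in direction $\nu$ meets a defective simplex. The energy in the $3R_0$-neighbourhood of $Q$ exceeds $E(u,Q)$ by at most $Cr^{n-2}$. So \eqref{eq:count} gives
\begin{equation}\label{eq:positive}
e(a_+,a_-;Q)\ge cr^{n-1}.
\end{equation}
Hence $c\le\sigma,\gamma\le C$.

The function $\gamma$ is Lipschitz in $\nu$. Indeed, $Q$ lies well inside a concentric $\nu'$-cube of side $(1+C|\nu-\nu'|)r+C$, and extending a competitor by the new boundary values costs at most $C|\nu-\nu'|r^{n-1}+Cr^{n-2}$. In particular the integrands in $\F$ are measurable.

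Across a wide crack, the relative position of the two sides is irrelevant.

\begin{lem}\label{lem:sep}
Let $a_\pm,\tilde a_\pm$ be states with $\nabla\tilde a_\pm\in SO(n)\nabla a_\pm$. Assume that $|a_+-a_-|$ and $|\tilde a_+-\tilde a_-|$ are at least $Nr$ at $x_Q$. Then, for large $N$ and $r$,
\[
|e(a_+,a_-;Q)-e(\tilde a_+,\tilde a_-;Q)|\le C\big(N^{-1/2}+\beta(\sqrt N)\big)r^{n-1}.
\]
\end{lem}

\begin{proof}
Let $u$ be admissible for $a_\pm$, with $E(u,Q)\le Cr^{n-1}$. For $s\in(Nr/8,Nr/4)$, divide the vertices entering $E(u,Q)$ into three groups: $V_\pm=\{|u-a_\pm(x_Q)|<s\}$ and the rest $V_0$. The vertices with prescribed value $a_\pm$ lie in $V_\pm$.

Call $T$ bad if $\Lambda_T$ contains vertices of different groups whose images are closer than $\sqrt N$. A given $T$ is bad for a set of $s$ of measure at most $C\sqrt N$. So for some $s$ at most $CN^{-1/2}r^{n-1}$ simplices are bad.

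Apply the rigid motions $\tilde a_\pm\circ a_\pm^{-1}$ to $u(V_\pm)$, and translate $u(V_0)$ far away. The result is admissible for $\tilde a_\pm$, and its groups are at distance at least $Nr/2$. If $\Lambda_T$ meets only one group, $h_T$ is unchanged. If it meets several groups and $T$ is not bad, $h_T$ changes by at most $\beta(\sqrt N)$. Each such $T$ is within distance $R_0$ of a defective simplex, so there are at most $Cr^{n-1}$ of them. This proves one inequality, and the other follows by symmetry.
\end{proof}

\begin{lem}\label{lem:flat}
Let $Q$ be a $\nu$-cube, let $a_\pm$ be states with gradients $A,B$, and put
\[
\bar e=\limsup_{m\to\infty}\,(m\ell(Q))^{1-n}e\big(a_+^{(m)},a_-^{(m)};Q^{(m)}\big).
\]
If $a_+-a_-$ has no zero in $\overline Q$, then $\bar e\le\gamma(A,B,\nu)$. If $(A,B,\nu)$ is a twin and $a_+(x_Q)=a_-(x_Q)$, then $\bar e\le\sigma(A,B,\nu)$.
\end{lem}

\begin{proof}
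Fix $\varepsilon>0$ and a $\nu$-cube $Q'$ of large side $r$ which is optimal up to $\varepsilon$ in the relevant cell formula. In the mid-plane of $Q^{(m)}$ take a grid of mesh $r+\sqrt r$ parallel to $Q'$. For each grid point in $(1-\varepsilon)Q^{(m)}$, choose $z\in\Z^n$ such that the centre of $Q'+z$ is within distance $\sqrt n$ of it. The uncovered part of the mid-plane and the rims of the copies $Q'+z$ involve at most $C(\varepsilon+r^{-1/2})(m\ell(Q))^{n-1}$ simplices. For these we use the boundedness of $h_T$.

In the first case we use the given boundary values outside the copies, and almost minimizers inside them. Here $|a^{(m)}_+-a^{(m)}_-|\ge cm$. By periodicity and Lemma \ref{lem:sep}, each copy costs at most $(\gamma+2\varepsilon)r^{n-1}$ for large $m$.

In the second case, let $w$ be a competitor on $Q'$ with data $Ax+b$, $Bx$ and with energy at most $(\sigma+2\varepsilon)r^{n-1}$. On $Q'+z$ we use $w(\cdot-z)+a_-^{(m)}(z)$. Its data are $a_+^{(m)}+b_z$ and $a_-^{(m)}$, where $b_z=b-(a_+^{(m)}-a_-^{(m)})(z)$. Since $a_+^{(m)}=a_-^{(m)}$ on the mid-plane,
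\[
|b_z-\bar b|\le C,\qquad \bar b:=b+(A-B)x_{Q'},
\]
with $C$ independent of $r$.

Outside the copies we use $a_-^{(m)}$ below the mid-plane and $a_+^{(m)}+q$ above it. The function $q$ equals $b_z$ near $Q'+z$, and passes to $\bar b$ in a layer of width $\sqrt r/4$ around this copy. It passes from $\bar b$ to $0$ in a layer of width proportional to $\varepsilon m$ along $\partial Q^{(m)}$. By (B2), the two kinds of layers cost at most
\[
Cr^{(1-p)/2}(m\ell(Q))^{n-1}+C(\varepsilon,\bar b,Q)\,m^{n-p}.
\]
As $p>1$, we conclude by letting $m\to\infty$, then $r\to\infty$ and $\varepsilon\to0$.
\end{proof}

Together with the definition of $\sigma$, this proves the last formula in Theorem \ref{thm:gamma}.

\subsection{Recovery sequences}

\begin{prop}\label{prop:upper}
For each $v\in PR(\Omega)$ there are $u_m$ with $y_m\to v$ in measure and $\limsup_m\F_m(u_m)\le\F(v,\Omega)$.

Moreover, let $\tau=(A,B,\nu)$ be a twin, $Q$ a $\nu$-cube, and $a_\pm$ any states with gradients $A,B$. If $v\in PR(Q)$ equals $[a_+,a_-]_Q$ near $\partial Q$, then
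\begin{equation}\label{eq:subadd}
\F(v,Q)\ge\sigma(\tau)\,\ell(Q)^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Flattening.} Replacing $a_i$ by $a_1$ for all $i>N$ changes the energy by at most $C\sum_{i>N}\Ha(\Omega\cap\partial^*P_i)$. So we may assume that the partition is finite. We extend it to $\R^n$ without creating interfaces on $\partial\Omega$. This is done by extending the index function in $BV$ \cite[Proposition 3.21]{AFP00} and taking suitable level sets.

Fix $\varepsilon>0$, and let $\psi$ be the density of $\F(v,\cdot)$ on $J$. At $\Ha$-a.e.\ $x\in J$ there are arbitrarily small $\nu(x)$-cubes $Q'\Subset\Omega$, centred at $x$, with the following properties:
\begin{itemize}
\item $\psi(x)\ell(Q')^{n-1}\le(1+\varepsilon)\F(v,Q')$ and $\Ha(J\cap\partial Q')=0$;
\item on $\partial Q'$, the partition differs from its flat blow-up at $x$ on a set of measure at most $\varepsilon\ell(Q')^{n-1}$;
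\item if $x\in J^{cr}$, then $a_+-a_-$ has no zero in $\overline{Q'}$.
\end{itemize}
The second property follows from the $L^1$ convergence of the blow-ups and Fubini's theorem. By Morse's covering theorem, finitely many disjoint such cubes, of total volume at most $\varepsilon$, cover $J$ up to measure $\varepsilon$. In each of them we replace the partition by the flat one. The interface $\tilde J$ of the new partition $\{\tilde P_i\}$ has measure at most $C\varepsilon$ in the compact set $F=\overline\Omega\setminus\bigcup(1-2\varepsilon)Q'$. Here $C$ may depend on $v$.

\emph{Step 2: Discretization.} For $z\in(0,1)^n$, put $u_m(x)=a_i^{(m)}(x)$ at the vertices with $x+z\in\tilde P_i^{(m)}$. By the translation estimate for $BV$ functions, the set of $z$ for which $\Lambda_T$ receives two different indices has measure at most $C\Ha(\tilde J^{(m)}\cap B_C(x_T))$. So we can choose $z=z_m$ such that this occurs for at most $(C\varepsilon+o(1))m^{n-1}$ simplices with $x_T\in F^{(m)}$. By the same estimate, we can also achieve $y_m=a_i$ on $\tilde P_i\cap\Omega$ outside a set of measure $o(1)$.

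In the cubes $((1-\varepsilon)Q')^{(m)}$ we replace $u_m$ by almost minimizers of the problems in Lemma \ref{lem:flat}. Their boundary values match, except at $O(m^{n-2})$ vertices. Hence
\[
\limsup_m\F_m(u_m)\le(1+\varepsilon)\F(v,\Omega)+C\varepsilon,
\]
and $y_m=v$ outside a set of measure $\varepsilon+o(1)$. A diagonal argument gives the first assertion.

For the second assertion, take $\Omega=Q$ and extend $v$ by $[a_+,a_-]_Q$. The cubes $Q'$ stay away from $\partial Q$. So $u_m$ can be made admissible for $e(a_+^{(m)},a_-^{(m)};Q^{(m)})$ at a cost $O(m^{n-2})$. Now \eqref{eq:subadd} follows from the definition of $\sigma$.
\end{proof}

\section{The Lower Bound and the Proof of Theorem \ref{thm:gamma}}
\label{sec:lower}

\subsection{Blow-up}
For a twin $\tau=(A,B,\nu)$, let $\sigma_0(\tau)$ be the infimum of
\[
\liminf_{l\to\infty}r_l^{1-n}E(u_l,Q_l)
\]
over all sequences of the following kind. The $Q_l$ are $\nu$-cubes of side $r_l\to\infty$. Each $u_l$ is $\delta_l$-flat in $Q_l$ with states $a_{\pm,l}$. Finally $\delta_l\to0$, $\nabla a_{+,l}\to A$ and $\nabla a_{-,l}\to B$, with no rate prescribed.

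Lemma \ref{lem:cut} and \eqref{eq:positive} give $\sigma_0\ge c$, and the flat interface gives $\sigma_0\le C$. The blow-up method of \cite{FM92} yields a lower bound in terms of $\sigma_0$.

\begin{prop}\label{prop:blowup}
Let $y_m\to v\in PR(\Omega)$ modulo translations. Suppose that the measures $D\mapsto m^{1-n}E(u_m,D^{(m)})$ converge weakly$^*$ in $\Omega$ to $\mu$. Then the density $f$ of $\mu$ with respect to $\Ha|_J$ satisfies $f\ge\sigma_0$ a.e.\ on $J^{tw}$, and $f\ge\gamma$ a.e.\ on $J^{cr}$.
\end{prop}

\begin{proof}
At a.e.\ $x\in J$, two pieces $P_i,P_j$ blow up to half-spaces, and $\rho^{1-n}\mu(x+\rho\,\cdot)$ converges to $f(x)\Ha|_{\nu^\perp}$. Choose $\rho_l\to0$, and then $m_l\to\infty$ fast enough. Put $u_l=u_{m_l}$, and let $Q_l$ be a $\nu$-cube with centre $m_lx$ and side $r_l=m_l\rho_l\to\infty$. We can arrange that
\begin{itemize}
\item $r_l^{1-n}E(u_l,Q_l)\to f(x)$;
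\item $E(u_l,Q_l\cap\{|x_n|>\delta r_l\})=o(r_l^{n-1})$ for each $\delta>0$;
\item outside a set of measure $o(r_l^n)$, the map $u_l$ is within $o(r_l)$ of $(a_i+c_{i,m_l})^{(m_l)}$ on the upper half of $Q_l$, and of $(a_j+c_{j,m_l})^{(m_l)}$ on the lower half.
\end{itemize}
By \eqref{eq:most}, $u_l$ is $\delta_l$-flat with some states $a_{\pm,l}$ and some $\delta_l\to0$. By \eqref{eq:affine}, these states are within $o(r_l)$ of the two maps just listed, and their gradients converge to $\nabla a_i$ and $\nabla a_j$. This proves the claim on $J^{tw}$.

If $x\in J^{cr}$, then $|a_i(x)-a_j(x)+c_{i,m_l}-c_{j,m_l}|/\rho_l\to\infty$. Hence $|a_{+,l}-a_{-,l}|(x_{Q_l})/r_l\to\infty$, and Lemmas \ref{lem:cut} and \ref{lem:sep} give $f(x)\ge\gamma$.
\end{proof}

This proof and that of Theorem \ref{thm:comp} are unchanged if $m$ runs through any real sequence tending to infinity, and if the lattice is translated by vectors depending on $m$. It remains to prove the following.

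\begin{prop}\label{prop:equal}
For every twin $\tau$ we have $\sigma_0(\tau)\ge\sigma(\tau)$.
\end{prop}

\subsection{An almost extremal twin}
Suppose that Proposition \ref{prop:equal} fails, so that $\kappa:=\sup_\tau\sigma(\tau)/\sigma_0(\tau)\in(1,\infty)$. Let $c_1>0$ be a common lower bound for $\sigma_0$ and $\gamma$. For $\lambda>\kappa$, the number
\[
g=\inf_\tau\big(\lambda\sigma_0(\tau)-\sigma(\tau)\big)
\]
satisfies $c_1(\lambda-\kappa)\le g\le C(\lambda-\kappa)$. We fix $\lambda$ such that $3g\le(\kappa-1)c_1$. Then $\lambda\gamma\ge\gamma+2g$. So in the situation of Proposition \ref{prop:blowup},
\begin{equation}\label{eq:gain}
\lambda\mu\ \ge\ \F(v,\cdot)+g\,\Ha|_J+g\,\Ha|_{J^{cr}} .
\end{equation}

Let $\delta>0$ be small, with $\delta^2\le g$. Choose a twin $\tau=(A,B,\nu)$ which attains $g$ up to $\delta^2$, and write $\sigma,\sigma_0$ for its two energies. Then
\begin{equation}\label{eq:choice}
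\sigma+g\ge\lambda\sigma_0-\delta^2,\qquad\text{and hence}\qquad\sigma\ge\sigma_0+g .
\end{equation}
\emph{From now on, constants may depend on $\lambda$ and $g$, but not on $\delta$ or $\tau$.}

We use orthonormal coordinates $x=(x',x_n)$ with $\nu=e_n$. For an axis-parallel cube $I\subset\R^{n-1}$ of side $\ell$ and for $t\in\R$, put $Z(I,t)=3I\times(t-\ell,t+\ell)$. We call the pair $(I,t)$ \emph{thin} if
\[
E\big(u,Z(I,t)\cap\{|x_n-t|>\delta^2\ell\}\big)\le\delta\ell^{n-1}.
\]
If $(I,t)$ is thin and $\ell$ is large, Proposition \ref{prop:rigid} applies, with $\rho=10^{-n}$ and $r=\ell$, to the two boxes
\[
2I\times\{\ell/8<\pm(x_n-t)<7\ell/8\}.
\]
We call the resulting maps $a_\pm$ the \emph{states of $(I,t)$}.

Let $\hat I$ be a dyadic parent of $I$, so that $3\hat I\supset5I$. Suppose that $(\hat I,\hat t)$ is also thin, with states $\hat a_\pm$, and that $|t-\hat t|\le2\delta^2\ell$. The boxes of the two pairs then overlap in sets of measure at least $\ell^n$. By \eqref{eq:most} and \eqref{eq:affine},
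\begin{equation}\label{eq:drift}
|\nabla a_\pm-\nabla\hat a_\pm|\le C_0(\delta/\ell)^{1/p}.
\end{equation}
Put $C_2=1+C_0/(1-2^{-1/p})$.

A \emph{weight for $I$} is a function $\varphi:\R^{n-1}\to[0,1]$ which vanishes outside $4I$ and satisfies
\[
\operatorname{Lip}\varphi\le C_1/\ell,\qquad\varphi\ge\dist(\cdot,\R^{n-1}\setminus4I)/(C_1\ell).
\]
Here $C_1$ is a dimensional constant, determined in Section \ref{sec:stop}. We regard weights also as functions on $\R^n$ which do not depend on $x_n$, and write $\int\varphi\,dx'$ for their integral over $\R^{n-1}$.

Let $Q(x')$ be the cube with centre $(x',0)$ and side $\rho\ell$. For every measure $\mu\ge0$ and every $C_1/\ell$-Lipschitz function $\varphi\ge0$ on $\R^{n-1}$, Fubini's theorem gives
\begin{equation}\label{eq:average}
\int\varphi\,d\mu\ \ge\ (\rho\ell)^{1-n}\int\big(\varphi(x')-nC_1\rho\big)_+\,\mu(Q(x'))\,dx' .
\end{equation}

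\begin{lem}\label{lem:key}
There are $c,C>0$ such that the following holds for every sufficiently small $\delta$, and every $\ell_*$ which is sufficiently large in terms of $\delta$ and $\tau$. Let $I$ have side $\ell\ge\ell_*$ and parent $\hat I$. Let $(\hat I,\hat t)$ be thin, with states satisfying
\begin{equation}\label{eq:anchor}
|\nabla\hat a_+-A|,\ |\nabla\hat a_--B|\le C_2(\delta/\ell_*)^{1/p}.
\end{equation}
For a weight $\varphi$ for $I$, put
\[
X=\ell^{1-n}\Big(\int_{Z(\hat I,\hat t)}\varphi\,dE(u,\cdot)-\sigma_0\int\varphi\,dx'\Big).
\]
Then:
\begin{itemize}
\item[(i)] $X\ge-C\delta^{1^*}$;
\item[(ii)] $X\ge c\delta$ if no pair $(I,t)$ with $|t-\hat t|\le2\delta^2\ell$ is thin;
\item[(iii)] $X\ge c$ if $\ell=\ell_*$.
\end{itemize}
\end{lem}

\begin{proof}
We translate so that $I$ is centred at the origin and $\hat t=0$. Note that $\delta^2\le\delta^{1^*}$. We prove (i) and (ii) by compactness, with $\delta$ and $\tau$ fixed. Consider any sequence of configurations as in the statement with $\ell_*\to\infty$ and $X\le1$. It suffices to bound $\liminf X$ from below along a subsequence.

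\emph{Step 1: The limit.} Rescale by $\ell$, so that $I$ becomes the unit cube. The weights converge uniformly to some $\varphi$. Put
\[
\phi=(\varphi-\delta^2)_+,\qquad Z=(4-\delta^2/C_1)I\times(-2,2).
\]
Then $\phi$ has compact support in the base of $Z$, and $\phi\ge c$ on $3\overline I$. The weights are bounded below on $Z$, so the rescaled energies are bounded there. Theorem \ref{thm:comp} and Proposition \ref{prop:blowup} give a limit $v\in PR(Z)$ and a limit measure $\mu\ge c_1\Ha|_J$ which satisfy \eqref{eq:gain}. We have
\begin{equation}\label{eq:Xinfty}
\liminf X\ge X_\infty-C\delta^2,\qquad X_\infty:=\int\phi\,d\mu-\sigma_0\int\phi\,dx' .
\end{equation}

By thinness, $\mu(\{|x_n|>2\delta^2\})\le C\delta$, so $J$ has measure at most $C\delta$ in this region. The relative isoperimetric inequality provides pieces $P_\pm$ which fill $Z\cap\{\pm x_n>2\delta^2\}$ up to measure $C\delta^{1^*}$. Let $a_\pm$ be their states. By \eqref{eq:most}, \eqref{eq:affine} and \eqref{eq:anchor}, we have \emph{exactly} $\nabla a_+=A$ and $\nabla a_-=B$.

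The set $\{a_+=a_-\}$ is therefore empty or a horizontal plane. We distinguish two cases.
\begin{itemize}
\item \emph{Case 1:} it is a plane $\{x_n=t\}$ with $|t|\le2\delta^2$.
\item \emph{Case 2:} it is not. In this case we put $t=0$.
\end{itemize}
Let $v_0=a_\pm$ on $\{\pm(x_n-t)>0\}$, and let $D$ be the union of the two sets $(Z\cap\{\pm(x_n-t)>0\})\setminus P_\pm$. Then $|D|\le C\delta^{1^*}$. Finally, put $\Theta_0(x)=\phi(x')(1-|x_n-t|)_+$.

\emph{Step 2: A weighted form of \eqref{eq:subadd}.} Let $Q$ be a $\nu$-cube centred on $\{x_n=t\}$. Let $0\le\Theta\le1$ be Lipschitz, with compact support in $Q\cap Z$. For a.e.\ $s\in(0,1)$, the map which equals $v$ on $\{\Theta>s\}$ and $v_0$ elsewhere belongs to $PR(Q)$. Up to a null set, its interfaces on $\{\Theta=s\}$ consist of density points of $D$. We apply \eqref{eq:subadd} to this map and integrate in $s$. By the coarea formula,
\begin{equation}\label{eq:weighted}
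\int\Theta\,d\F(v,\cdot)+\int_Q(1-\Theta)\,d\F(v_0,\cdot)+C\int_D|\nabla\Theta|\ \ge\ \sigma\,\ell(Q)^{n-1}.
\end{equation}

In Case 1 we have $\F(v_0,\cdot)=\sigma\Ha|_{\{x_n=t\}}$, and we take $\Theta=\Theta_0$ and $Q$ large.

In Case 2 we put $\rho=\delta^{1/(n+2)}$ and consider the cubes $Q=Q(x')$ of side $\rho$ with $\phi(x')>nC_1\rho$. They lie in $Z$. Taking $\Theta=1$ on $(1-\rho)Q$ with $|\nabla\Theta|\le C\rho^{-2}$, we obtain $\F(v,Q)\ge(\sigma-C\rho)\rho^{n-1}$. We then use \eqref{eq:average}.

In both cases we arrive at
\begin{equation}\label{eq:Fbound}
\int\phi\,d\F(v,\cdot)\ge\sigma\int\phi\,dx'-C\epsilon,\qquad
\epsilon:=\begin{cases}\delta^{1^*}&\text{in Case 1},\\ \delta^{1/(n+2)}&\text{in Case 2}.\end{cases}
\end{equation}

\emph{Step 3: Loss of contact creates area.} Let $J_\pm$ be the part of $\partial^*P_\pm\cap Z$ on which the inner normal of $P_\pm$ has positive scalar product with $\pm e_n$. The set $P_\pm$ differs from $Z\cap\{\pm(x_n-t)>0\}$ only within $D$. So the divergence theorem for $\Theta_0e_n$ gives
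\[
\int_{J_\pm}\phi\,d\Ha\ge\int\phi\,dx'-C|D| .
\]
Let $\Gamma=J_+\cap J_-\cap J^{tw}$. Up to a null set, $\Gamma$ lies in $\{a_+=a_-\}$, and the twin on it is $\tau$. Hence
\[
S:=\int\phi\,dx'-\int_\Gamma\phi\,d\Ha\ge0 .
\]
Since $\chi_{J_+}+\chi_{J_-}\le\chi_J+\chi_{J^{cr}}+\chi_\Gamma$, we obtain
\[
\int_J\phi\,d\Ha+\int_{J^{cr}}\phi\,d\Ha\ge\int\phi\,dx'+S-C|D| .
\]
We insert this and \eqref{eq:Fbound} into \eqref{eq:gain}, and use \eqref{eq:choice}. The result is
\begin{equation}\label{eq:stable}
\lambda X_\infty\ge gS-C\epsilon .
\end{equation}

\emph{Step 4: Proof of (i) and (ii).} In Case 2, $\Gamma$ lies in $\{|x_n|>2\delta^2\}$, so $\Ha(\Gamma)\le C\delta$. Then $S\ge c$, and \eqref{eq:stable} gives $X_\infty\ge c$ for small $\delta$.

In Case 1, put $Y=\int_{\{x_n\ne t\}}\phi\,d\mu$. Since $\mu\ge\sigma_0\Ha$ on $\Gamma$, we have $X_\infty\ge Y-\sigma_0S$. Eliminating $S$ by means of \eqref{eq:stable} gives
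\[
X_\infty\ge cY-C\delta^{1^*}.
\]
Under the hypothesis of (ii), the pair $(I,t)$ is not thin for any member of the sequence. So the compact set $3\overline I\times\{\delta^2\le|x_n-t|\le1\}$ has $\mu$-measure at least $\delta$, and $Y\ge c\delta$. In view of \eqref{eq:Xinfty} and $1^*>1$, this proves (i) and (ii).

\emph{Step 5: Proof of (iii).} We return to lattice units, with $\ell=\ell_*$. Fix a small $\rho$, and then $\rho'\ll\rho^n$. For small $\delta$, Proposition \ref{prop:rigid} applies with parameter $\rho'$ to the boxes $\frac92I\times\{2\rho'\ell<\pm x_n<\ell\}$. By \eqref{eq:most}, \eqref{eq:affine} and \eqref{eq:anchor}, the gradients of the resulting states differ from $A$ and $B$ by at most $C_{\rho'}(\delta/\ell)^{1/p}$. Here we use that $\ell=\ell_*$.

Hence there are states $a_\pm$ with gradients exactly $A$ and $B$ such that $|u-a_\pm|^p\le C_{\rho'}\delta\ell^{p-1}$ on these boxes, outside a set of measure $\rho'\ell^n$. So $u$ is $C_{\rho'}\delta$-flat with these states in each cube $Q(x')$ of side $\rho\ell$ with $x'\in4I$. For small $\delta$ and large $\ell_*$, Lemma \ref{lem:cut} and the definition of $\sigma$ give
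\[
E(u,Q(x'))\ge(\sigma-\rho)(\rho\ell)^{n-1}.
\]
By \eqref{eq:average} and \eqref{eq:choice}, $X\ge g\,\ell^{1-n}\int\varphi\,dx'-C\rho$. This is at least $c$ if $\rho$ was chosen small in terms of $g$.
\end{proof}

\subsection{The stopping time argument}
\label{sec:stop}

\begin{proof}[Proof of Proposition \ref{prop:equal}]
We continue the argument by contradiction, with $\delta,\tau,\ell_*$ as in Lemma \ref{lem:key}. Take a sequence from the definition of $\sigma_0$ with
\begin{equation}\label{eq:optimal}
E(u_l,Q_l)\le(\sigma_0+\delta^2)r_l^{n-1}.
\end{equation}
We consider a large $l$ and drop the index. Write $Q=Q'\times(-r/2,r/2)$. We use dyadic grids in $\R^{n-1}$ with sides $\ell_*,2\ell_*,\dots,\ell_0$, where $\delta^2r\le\ell_0<2\delta^2r$.

\emph{Step 1: Following the interface.} We define \emph{good} cubes $I$ and heights $t_I$ recursively. A cube of side $\ell_0$ is good if $3I\subset Q'$, and then $t_I=0$. For large $l$ these pairs $(I,0)$ are thin. The gradients of their states converge uniformly to $A$ and $B$ as $l\to\infty$. To see this, apply \eqref{eq:most}, with a small fixed $\rho$, to boxes which almost fill $Q_\pm$, and compare states by \eqref{eq:affine}.

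A smaller cube $I$ is good if its parent $\hat I$ is good, and if $(I,t)$ is thin for some $t$ with $|t-t_{\hat I}|\le2\delta^2\ell(I)$. We choose one such $t$ as $t_I$. All boxes $Z(I,t_I)$ lie in $Q$.

Summing \eqref{eq:drift} over the ancestors of a good cube gives a geometric series. Hence the states of every good cube satisfy \eqref{eq:anchor} once $l$ is large.

\emph{Step 2: Summation.} Mark the cubes which are not good, and apply Lemma \ref{lem:cover} with $L=4$ and smallest side $\ell_*$. For $I\in\W$ put
\[
d_I=\frac{\dist(\cdot,\R^{n-1}\setminus4I)}{\ell(I)},\qquad\varphi_I=\frac{d_I}{\sum_{I'\in\W}d_{I'}} .
\]
By (b), each $\varphi_I$ is a weight for $I$, with a dimensional constant $C_1$.

Let $\W_0$ consist of the cubes of $\W$ with side less than $\ell_0$. By (a) their parents are good, so Lemma \ref{lem:key} applies to them. Let $\W_1$ consist of the cubes of $\W_0$ which are marked or have side $\ell_*$.

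Marked cubes of side $\ell_0$ lie within distance $C\ell_0$ of the complement of $Q'$. So (c) implies
\[
\sum_{I\in\W_0}\int\varphi_I\,dx'\ge(1-C\delta^2)r^{n-1}.
\]
It also implies that the cubes $40I$ with $I\in\W_1$ cover $Q'$ up to measure $C\delta^2r^{n-1}$. Thus $\sum_{I\in\W_1}\ell(I)^{n-1}\ge cr^{n-1}$. On the other hand, $\sum_{I\in\W_0}\ell(I)^{n-1}\le r^{n-1}$.

We use (ii) or (iii) of Lemma \ref{lem:key} on $\W_1$, and (i) on the rest of $\W_0$. Since $\sum_I\varphi_I=1$,
\[
E(u,Q)\ \ge\ \sum_{I\in\W_0}\int_{Z(\hat I,t_{\hat I})}\varphi_I\,dE(u,\cdot)\ \ge\ \big(\sigma_0+c\delta-C\delta^{1^*}\big)r^{n-1}.
\]
The constants do not depend on $\delta$. For small $\delta$ this contradicts \eqref{eq:optimal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
In (i) we may assume that the energies are bounded, and that the energy measures converge to some $\mu$. By Theorem \ref{thm:comp}, $v\in PR(\Omega)$. Propositions \ref{prop:blowup} and \ref{prop:equal} give
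\[
\liminf_m\F_m(u_m)\ge\mu(\Omega)\ge\F(v,\Omega).
\]
Part (ii) follows from (i) and Proposition \ref{prop:upper}. The remaining assertions were proved in Section \ref{sec:upper}.
\end{proof}

\section{Unbounded Energies}
\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{thm:coercive}]
\emph{Step 1: Truncation.} For $M\ge1$, the interactions $\min\{h_T,M\}$ satisfy (A2), (B1) and (B2). By \eqref{eq:coercive} they equal $M$ whenever two groups of atoms are far apart, so they also satisfy (B3). We denote the associated quantities by $\F^M_m,\F^M,\sigma^M,\gamma^M$.

In the formula for $\gamma^M$, once $|b|$ is large, every segment crossing $Q$ in direction $\nu$ meets a simplex of energy $M$. Hence $\gamma^M\ge cM$. A map $v\in PR(\Omega)$ satisfies $\Ha(J^{cr})=0$ if and only if it lies in $W^{1,\infty}$. Indeed, if $\Ha(J^{cr})=0$, the truncations of its components are $SBV$ functions without jumps and with uniformly bounded gradients; the converse is clear. By monotone convergence,
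\[
\sup_M\F^M(v,\Omega)=\F^\infty(v).
\]

\emph{Step 2: Lower bound.} For each $M$,
\[
m^{1-n}\sum_{x_T\in\Omega^{(m)},\ T\notin\Sigma_m}h_T(u_m)\ \ge\ \F_m^M(u_m)-Mm^{1-n}\#\Sigma_m .
\]
We apply Theorem \ref{thm:gamma}(i), and then let $M\to\infty$.

\emph{Step 3: Attainment.} Let $\F^\infty(v)<\infty$. By Theorem \ref{thm:gamma}(ii) and a diagonal argument, there are $M_m\to\infty$ and $u_m$ with $y_m\to v$ in measure and $\limsup_m\F_m^{M_m}(u_m)\le\F^\infty(v)$. Let $\Sigma_m$ be the set of $T$ with $x_T\in\Omega^{(m)}$ and $h_T(u_m)>M_m$. Then
\[
\#\Sigma_m\le Cm^{n-1}/M_m=o(m^{n-1}),
\]
and the rescaled energy of the other simplices is at most $\F_m^{M_m}(u_m)$. Together with Step 2 this completes the proof.
\end{proof}

\end{document}
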